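\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\title{The optimal tradeoff between top fan-in and formal degree\\
in the border of depth-$3$ circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n,d\ge 3$ and $N=\binom{n+d}{d}$. We show that \emph{every} complex polynomial of degree at most $d$ in $n$ variables is in the border of depth-$3$ circuits of top fan-in $k$ and formal degree $D$, whenever $k\ge2$, $D\ge d$ and $kD\ge(1+o(1))N/n$. Here $o(1)$ tends to zero as $n+d\to\infty$, uniformly in $k$ and $D$. This matches the parameter count, including the constant, along the whole tradeoff. For top fan-in two, it improves the formal degree in Kumar's universality theorem by a factor of about $2nd/(n+d)$.

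We also show that, for top fan-in two, homogeneous polynomials are almost as hard as arbitrary ones, although there can be far fewer of them. For $n\ge4$ and $(n,d)\ne(4,3)$, almost every form of degree $d$ needs formal degree at least $(N-1)/(2n+2)$. Hence the optimal formal degree in Kumar's theorem is $(1+o(1))N/(2n)$ as $n\to\infty$, however $d\ge3$ depends on $n$.
\end{abstract}

\section{Introduction}

A depth-$3$ arithmetic circuit in the variables $\vx=(x_1,\dots,x_n)$ is an expression
\[
C=\sum_{i=1}^k\prod_{j=1}^D L_{ij},
\]
where the $L_{ij}$ are affine forms. We call it a \emph{$(k,D)$-circuit}. Constants are allowed as factors, so this covers all circuits of top fan-in at most $k$ and formal degree at most $D$.

Kumar~\cite{Kum18} discovered that if approximation is allowed, the top fan-in need not grow with the number of variables. He proved that every form (homogeneous polynomial) of degree $d$ over $\C$ is approximated by a circuit of top fan-in $d+1$ and formal degree $d\,2^d\binom{n+d-1}{d-1}$. A small top fan-in must be paid for with a large formal degree, and this paper determines the price.

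\begin{question}\label{q}
For which pairs $(k,D)$ do $(k,D)$-circuits approximate every polynomial, or every form, of degree $d$ in $n$ variables?
\end{question}

Throughout,
\[
N=\binom{n+d}{d}\qquad\text{and}\qquad H=\binom{n+d-1}{d}=\frac{n}{n+d}\,N
\]
are the dimensions of the spaces of polynomials of degree at most $d$ and of forms of degree $d$.

\subsection{Border complexity and earlier work}

A circuit $C$ with coefficients in $\C(\eps)$ \emph{approximates} $P\in\C[\vx]$ if $C=P+\eps Q$, where the coefficients of $Q$ have no pole at $\eps=0$. Three kinds of bounds are known for Question~\ref{q}.

\paragraph*{Top fan-in two.}
In the journal version~\cite{Kum20} of his paper, Kumar lowered the top fan-in to $2$. A form of degree $d$ and Waring rank $r$ is approximated by an expression
\begin{equation}\label{eq:kc}
\alpha\Big(\prod_{i=1}^m(1+\ell_i)-1\Big),\qquad \alpha\in\C(\eps),\quad \ell_i\text{ linear forms over }\C(\eps),
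\end{equation}
with $m=dr$. Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov~\cite{DGIJL} observed that $r$ may be the border Waring rank. They also proved that $m$ is at least the border Waring rank, unless the form is a product of linear forms. By the Alexander--Hirschowitz theorem~\cite{AH95}, for $d\ge3$ and apart from four pairs $(n,d)$, the worst case value of $m$ therefore lies between $\lceil H/n\rceil$ and $d\lceil H/n\rceil$. To our knowledge, $d\lceil H/n\rceil$ is the best published bound on the formal degree for top fan-in two. For the structure of the border at constant top fan-in see~\cite{DDS21,DS22}. Universality fails in positive characteristic~\cite{Orz25}.

\paragraph*{Formal degree $d$.}
At the other extreme, $D=d$, Question~\ref{q} asks for the generic Chow rank. Taveira Blomenhofer and Casarotti~\cite{BC23} showed that $k\ge N/(nd+1)+nd+1$ suffices for all polynomials of degree at most $d$.

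\paragraph*{Counting parameters.}
The polynomials computed by $(k,D)$-circuits form a set of dimension at most $k(nD+1)$, and every approximated polynomial lies in its closure. So approximating all polynomials of degree at most $d$ requires $D\ge d$ and $k(nD+1)\ge N$. This gives
\begin{equation}\label{eq:count}
kD\ \ge\ \Big(1-\frac1{nd}\Big)\frac Nn .
\end{equation}
For forms, the same argument gives \eqref{eq:count} with $H$ in place of $N$.

\subsection{Results}

Our main theorem says that the parameter count is asymptotically the only obstruction.

\begin{theorem}[Approximating general polynomials]\label{thm:main}
For every $\eta>0$ there is a constant $c$ such that the following holds for all $n,d\ge3$ with $n+d\ge c$. Let $k\ge2$ and $D\ge d$ be integers with
\[
kD\ \ge\ (1+\eta)\,\frac1n\binom{n+d}{d}.
\]
Then for every $P\in\C[\vx]$ of degree at most $d$ there is a $(k,D)$-circuit $C$ over $\C[\eps,\eps^{-1}]$ with
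\[
C=P+\eps Q,\qquad Q\in\C[\eps,\vx].
\]
If $P$ is a form of degree $d$, then all monomials of $Q$ have degree greater than $d$ in $\vx$.
\end{theorem}

The last sentence is the additional guarantee that appears in~\cite{Kum18}. By \eqref{eq:count}, the bound on $kD$ is optimal up to the factor $1+o(1)$. The conditions $k\ge2$ and $D\ge d$ are clearly necessary. So is $d\ge3$: a quadratic form of rank $n$ needs $kD\ge n$, whereas $N/n\sim n/2$ for $d=2$.

For forms, counting shows that Theorem~\ref{thm:main} is asymptotically optimal for every $k$ when $d=o(n)$, and optimal up to a constant when $d=O(n)$. For larger $d$, counting leaves a gap of $N/H=1+d/n$. Our second theorem shows that for top fan-in two it is the counting bound that is weak.

\begin{theorem}[A lower bound for forms]\label{thm:lower}
Let $n\ge4$, $d\ge3$ and $(n,d)\ne(4,3)$. Let $P$ be a form of degree $d$ whose coefficients are algebraically independent over $\Q$. If $T_1-T_2$ approximates $P$, where $T_1$ and $T_2$ are products with $m$ affine factors in total, then
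\[
m\ \ge\ \frac{N-1}{n+1}.
\]
\end{theorem}

The pair $(4,3)$ is a true exception, since a general cubic in four variables is a sum of two products of three linear forms (Cayley and Salmon).

\begin{corollary}[The optimal formal degree in Kumar's theorem]\label{cor}
Let $D^*$ be the least $D$ such that $(2,D)$-circuits approximate every form of degree $d$ in $n$ variables. Let $m^*$ be the least $m$ such that expressions \eqref{eq:kc} do so. For $n\ge4$, $d\ge3$ and $n+d\to\infty$,
\[
\frac{N-1}{2(n+1)}\le D^*\le(1+o(1))\frac N{2n},
\qquad
\frac{N-1}{n+1}\le m^*\le(1+o(1))\frac Nn .
\]
In particular, $D^*\sim N/(2n)$ and $m^*\sim N/n$ as $n\to\infty$, uniformly in $d\ge3$.
\end{corollary}

The ratio of the earlier bound $dH/n$ to $N/(2n)$ is $2nd/(n+d)\ge\min(n,d)$.

To prove Theorem~\ref{thm:main} we construct one circuit that has no terms of degree at most $d$, but whose first order perturbations reach all such terms. It is assembled from general translates of a small block under projective changes of variables. Several ingredients come from elsewhere. Decompositions of zero with surjective differential are used by Buczy\'nski and Micha{\l}ek~\cite{BM26} to study the maximal rank of three-way tensors. Lemma~\ref{lem:span} adapts the stationarity lemma of~\cite{BC23}, which builds on~\cite{Adl88,Nen17}, to modules that are not irreducible. Cancellation by roots of unity comes from Shpilka~\cite{Shp02} and Kumar~\cite{Kum18,Kum20}. The set in Lemma~\ref{lem:additive} is in the spirit of Ruzsa's niveau sets~\cite{Ruz91}. The proof of Theorem~\ref{thm:lower} passes to power sums, as in~\cite{DGIJL}. It then applies the partial derivative method~\cite{NW97} after differentiating with respect to the coefficients of $P$.

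\section{Preliminaries}

\begin{itemize}
\item We assume $n,d\ge3$. The space of homogeneous linear forms in $\vx$ is denoted by $V$.
\item $\m\subset\C[[\vx]]$ is the ideal of power series without constant term, and $J=\C[[\vx]]/\m^{d+1}$. We write $f\equiv g$ for equality in $J$, and we keep the notation $\m^j$ for the image of $\m^j$ in $J$.
\item $N_j=\binom{n+j}{j}$. For a subspace $U\subseteq J$, we let $h_U(j)$ be the dimension of its image in $J/\m^{j+1}$. For $\rho>0$, we say that $U$ is \emph{$\rho$-spread} if $h_U(j)\ge\rho N_j/N$ for all $1\le j\le d$.
\item For a circuit $C=\sum_i\prod_jL_{ij}$ over $\C$, its \emph{tangent space} $\Tan(C)\subseteq J$ is the span of all $L\prod_{j'\ne j}L_{ij'}$ with $L$ affine. It is the image of the differential of the map that sends the coefficients of the $L_{ij}$ to the class of $C$ in $J$. A $(k,D)$-circuit has $\dim\Tan(C)\le k(nD+1)$.
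\item For a product $T=\prod_{i=1}^m(1+\ell_i)$ with $\ell_i\in V$, we let $U(T)\subseteq\m$ be the span of all $v/(1+\ell_i)$ with $v\in V$. If $T\equiv1$, then $\Tan(T)=\C\oplus U(T)$.
\end{itemize}

We need two estimates:
\begin{equation}\label{eq:est}
\frac{N_j}{N}\le\frac jd\quad(1\le j\le d),
\qquad\qquad
N\ge\frac{(nd)^2\max(n,d)}{54}.
\end{equation}
The first holds because $N_{j+1}/N_j=1+n/(j+1)\ge1+1/j$. For the second, we may assume $n\ge d$ by symmetry. Then $N\ge\binom{n+3}{3}2^{d-3}\ge(n^3/6)(d^2/9)$.

Let $G$ be the connected algebraic group of substitutions $(x_0,\vx)\mapsto(x_0+b(\vx),A\vx)$ with $A\in\GL_n(\C)$ and $b\in V$. Fix an integer $E\ge0$. Homogenizing to degree $E$, substituting, and setting $x_0=1$ gives a linear action of $G$ on $J$:
\[
g_Ef=(1+b)^E f\Big(\frac{A\vx}{1+b}\Big),\qquad g=(A,b).
\]
It preserves each $\m^j$. The map $g_1$ permutes the affine forms, and $g_{E+E'}(ff')=(g_Ef)(g_{E'}f')$. Thus, if $C$ is a $(k,D)$-circuit, applying $g_1$ to every factor gives a $(k,D)$-circuit $g_DC$ with
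\begin{equation}\label{eq:equiv}
\Tan(g_DC)=g_D\Tan(C).
\end{equation}
We use only $E\ge d$, acting on $J_E:=J$, and $E=0$, acting on $J_0:=\m$.

\begin{lemma}\label{lem:inv}
If $E\ge d$ or $E=0$, every $G$-invariant subspace of $J_E$ is $\m^j$ for some $0\le j\le d+1$.
\end{lemma}
\begin{proof}
The homogeneous components of $J$ are pairwise non-isomorphic irreducible $\GL_n$-modules, so an invariant subspace is a sum of some of them. Suppose it contains a form $f\ne0$ of degree $j<d$. Then it contains $(1+b)^{E-j}f$, whose component of degree $j+1$ is $(E-j)bf$. Since $j\ne E$, this is nonzero for $b\ne0$. So the subspace contains all forms of degree $j+1$.
\end{proof}

\section{Proofs and technical details}

\begin{lemma}[From one circuit to all polynomials]\label{lem:lift}
Suppose a $(k,D)$-circuit $C_0$ over $\C$ satisfies $C_0\equiv0$ and $\Tan(C_0)=J$. Then the conclusion of Theorem~\ref{thm:main} holds for $(k,D)$.
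\end{lemma}
\begin{proof}
Write $C_\theta$ for the $(k,D)$-circuit with coefficient vector $\theta$. By the implicit function theorem, there is a holomorphic map $\sigma$ on a neighbourhood of $0\in J$ with $C_{\sigma(f)}\equiv f$.

Let $P_0,\dots,P_d$ be the homogeneous components of $P$, and put $P^\eps=\sum_j\eps^{d-j}P_j$. Choose $\tau\ne0$ so small that $\tau P_d$ lies in the domain of $\sigma$. Let $\theta(\eps)$ be the Taylor polynomial of order $d$ of $\sigma(\tau P^\eps)$ at $\eps=0$. Then
\[
C_{\theta(\eps)}=\tau P^\eps+\eps^{d+1}Q_1+Q_2,\qquad Q_1,Q_2\in\C[\eps,\vx],
\]
where all monomials of $Q_2$ have degree greater than $d$ in $\vx$. Since $P^\eps(\eps\vx)=\eps^dP(\vx)$, the circuit $\tau^{-1}\eps^{-d}C_{\theta(\eps)}(\eps\vx)$ has the form $P+\eps Q$. If $P=P_d$, then $\theta$ is constant and we can take $Q_1=0$.
\end{proof}

\begin{lemma}[Spanning by translates]\label{lem:span}
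Let $E\ge d$ or $E=0$, and let $U\subseteq J_E$ be $\rho$-spread. If $E\ge d$, assume also that $U\not\subseteq\m$. Then $J_E$ is a sum of at most $N/\rho+\dim U$ translates $g_EU$ with $g\in G$.
\end{lemma}
\begin{proof}
We drop the subscript from $g_E$, and ``general'' means ``in a suitable dense Zariski open set''. Let $s_t$ be the dimension of $g_1U+\dots+g_tU$ for general $(g_1,\dots,g_t)\in G^t$, and put $c_t=s_t-s_{t-1}$. Define
\[
X(g_1,\dots,g_t)=U\cap(g_1U+\dots+g_tU).
\]
Translating all summands by one element does not change the dimension of a sum. So for general tuples, $\dim X(g_1,\dots,g_{t-1})=\dim U-c_t$. Hence $\dim U\ge c_1\ge c_2\ge\dots\ge0$. We claim that
\begin{equation}\label{eq:claim}
\text{if $c_t=c_{t+1}$ and $s_{t-1}<\dim J_E$, then $t\le N/\rho$.}
\end{equation}
The claim implies the lemma. Indeed, let $t_0=\lfloor N/\rho\rfloor$ and $t_1=t_0+\dim U$. If $s_{t_1}<\dim J_E$, then $c_{t_0+1}>c_{t_0+2}>\dots>c_{t_1+2}$. These are $\dim U+2$ distinct integers in $[0,\dim U]$, which is impossible.

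We now prove \eqref{eq:claim}. Since $\rho\le h_U(d)\le N$, we may assume $t\ge2$. As $c_t=c_{t+1}$, comparing dimensions gives, for general tuples,
\[
X(g_1,\dots,g_{t-1})=X(g_1,\dots,g_t)=X(g_2,\dots,g_t).
\]
Applying this $t-1$ times gives $X(g_1,\dots,g_{t-1})=X(g_t,\dots,g_{2t-2})$ for general tuples. So $X$ takes a constant value $U'$ on a dense open set $\Omega\subseteq G^{t-1}$.

Take a tuple in $\Omega$ and put $S=g_1U+\dots+g_{t-1}U$. Then $S\ne J_E$, because $\dim S\le s_{t-1}$. The set of $g\in G$ with $(g^{-1}g_1,\dots,g^{-1}g_{t-1})\in\Omega$ is open and contains the identity, so it is dense. For such $g$ we have $gU'\subseteq S$. This is a closed condition, so it holds for all $g\in G$. Thus $S$ contains the span $I$ of all translates of $U'$. By Lemma~\ref{lem:inv}, $I=\m^{j+1}$ for some $0\le j\le d$, and $j\ge1$ if $E=0$.

We have $U\cap S=U'\subseteq I\subseteq S$. So for every tuple in $\Omega$, the images of $U$ and $S$ in $J_E/I$ intersect trivially. Choose $(g_1,\dots,g_t)$ general, so that $(g_i^{-1}g_{i'})_{i'\ne i}\in\Omega$ for every $i$. Then the image of each $g_iU$ in $J_E/I$ meets the sum of the other images trivially. The sum of these $t$ images is therefore direct, and $t\,h_U(j)\le N_j$. If $j=0$, then $h_U(0)=1=N_0$, contradicting $t\ge2$. So $j\ge1$, and $t\le N_j/h_U(j)\le N/\rho$.
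\end{proof}

A circuit with $m$ affine factors in total has a tangent space of dimension at most about $nm$. The next lemma provides small blocks that nearly attain this bound. Part (a) will be used inside long products, and part (b) when the products are short.

\begin{lemma}[Blocks]\label{lem:blocks}
Let $0<\delta<1$.
\begin{enumerate}
\item[(a)] There is $\mu=\mu(\delta)$ such that, if $n+d$ is large enough in terms of $\delta$, there is a product $T=\prod_{i=1}^m(1+\ell_i)\equiv1$ with $d/\delta\le m\le\mu d$ for which $U(T)$ is $(1-\delta)nm$-spread.
\item[(b)] For every $\lambda\ge1$ there is $r_0=r_0(\delta,\lambda)$ with the following property. If $n+d$ is large enough in terms of $\delta$ and $\lambda$, and $d\le D\le\lambda d$, then there is an $(r,D)$-circuit $C\equiv0$ with $r\le r_0$ for which $\Tan(C)$ is $(1-\delta)nrD$-spread and not contained in $\m$.
\end{enumerate}
\end{lemma}

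We first prove each part for all $n\ge3$ and all $d$ above a threshold that depends only on $\delta$ (and on $\lambda$ in part (b)). We then prove it for each fixed $d\ge3$ and all large $n$, with constants that may depend on $d$. Only finitely many $d$ lie below the threshold, so the two cases together give the lemma.

\paragraph*{Blocks of large degree.}

\begin{lemma}\label{lem:star}
For all $R\ge1$ and $0<\delta<1$ there is $d_0$ such that the following holds for $d\ge d_0$ and $n\ge3$. Let $u_1,u_2,\dots\in V$ be at most $R$ nonzero, pairwise non-proportional forms. Let $0\le e_a\le d$ be integers with $M:=\sum_ae_a\ge d$. Suppose that for all $a$, all $1\le i\le e_a$ and all $v\in V$, the subspace $U\subseteq J$ contains an element of $u_a^{i-1}v+\m^{i+1}$. Then $U$ is $(1-\delta)nM$-spread.
\end{lemma}
\begin{proof}
We first show that the sum $\sum_au_a^{i-1}V$ is direct for $i\ge2R$. Fix $a$. For each $a'\ne a$, choose a directional derivative $\partial_{a'}$ with $\partial_{a'}u_{a'}=0$ and $\partial_{a'}u_a=1$. The operator $\Delta=\prod_{a'\ne a}\partial_{a'}^2$ kills $u_{a'}^{i-1}V$ for every $a'\ne a$. On the other hand,
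\[
\partial_{a'}(u_a^sv)=u_a^{s-1}\big(sv+(\partial_{a'}v)u_a\big),
\]
and for $s\ge1$ the map $v\mapsto sv+(\partial_{a'}v)u_a$ is invertible, its eigenvalues being $s$ and $s+1$. Since $\Delta$ has order at most $2R-2$, it is injective on $u_a^{i-1}V$. This proves directness.

Let $r_i\le R$ be the number of $a$ with $e_a\ge i$. For $2R\le i\le d$ we obtain $h_U(i)-h_U(i-1)\ge nr_i$. The sequence $r_1,\dots,r_d$ is non-increasing with sum $M$, so $r_1+\dots+r_j\ge jM/d$. Therefore
\[
h_U(j)\ge n\big(jM/d-2R^2\big).
\]
Put $j_0=\lceil2R^2/\delta\rceil$. For $j_0\le j\le d$, using $M\ge d$ and \eqref{eq:est}, we get
\[
h_U(j)\ge(1-\delta)nMj/d\ge(1-\delta)nMN_j/N.
\]
For $1\le j<j_0$ we have $h_U(j)\ge n$. This suffices, because for large $d$
\[
\frac N{N_j}\ge\prod_{i=j_0+1}^d\Big(1+\frac ni\Big)\ge\binom{d+3}{3}\Big/\binom{j_0+3}{3}\ge Rd\ge M. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks} for large $d$]
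Let $\omega$ be a primitive root of unity of order $d+1$. For $u,v\in V$ and $1\le i\le d$,
\begin{equation}\label{eq:roots}
\prod_{s=0}^d(1-\omega^su)=1-u^{d+1}\equiv1,
\qquad
\sum_{s=0}^d\omega^{-s(i-1)}\frac v{1-\omega^su}\equiv(d+1)\,u^{i-1}v .
\end{equation}
We treat $1-u^{d+1}$ as a product of these $d+1$ factors.

(a) Let $R=\lceil1/\delta\rceil$ and $T=\prod_{a=1}^R(1-u_a^{d+1})$, with nonzero pairwise non-proportional $u_a$. Then $T\equiv1$ and $m=R(d+1)$. By \eqref{eq:roots}, Lemma~\ref{lem:star} applies to $U(T)$ with all $e_a=d$. We use it with $\delta/2$ in place of $\delta$. For large $d$, it shows that $U(T)$ is $(1-\delta/2)nRd$-spread, and $(1-\delta/2)Rd\ge(1-\delta)m$.

(b) Write $D=q(d+1)+e$ with $0\le e\le d$, so that $q\le\lambda$. For $a=1,2,3$ put $Y_a=a(1+x_a)$ and $w_a=x_a-x_{a'}$, where $a'$ follows $a$ in the cyclic order $(1,2,3)$. If $e\ge1$, let
\[
B_a=Y_a^e-Y_{a'}^e=\prod_{\zeta^e=1}(Y_a-\zeta Y_{a'}).
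\]
If $e=0$, let $(B_1,B_2,B_3)=(1,1,-2)$; these scalars will be absorbed into other factors. In both cases $B_1+B_2+B_3=0$ and $B_a(0)\ne0$. Choose $3q$ nonzero forms $u_{a,s}\in V$ so that they and the $w_a$ are pairwise non-proportional. Define the $(3,D)$-circuit
\[
C=\sum_{a=1}^3B_a\prod_{s=1}^q\big(1-u_{a,s}^{d+1}\big)\equiv0 .
\]
Its tangent space contains $B_1\notin\m$. By \eqref{eq:roots}, it also contains $B_au_{a,s}^{i-1}v$ for $1\le i\le d$ and $v\in V$.

If $e\ge1$, Lagrange interpolation shows that the $e$ quotients $B_a/(Y_a-\zeta Y_{a'})$ span all binary forms of degree $e-1$ in $Y_a$ and $Y_{a'}$. Since $w_a=Y_a/a-Y_{a'}/a'$, the tangent space contains $Y_a^{e-i}w_a^{i-1}v$ for $1\le i\le e$ and $v\in V$.

As $B_a$ and $Y_a$ have nonzero constant terms, Lemma~\ref{lem:star} applies with $R=3\lfloor\lambda\rfloor+3$ and
\[
M=3(qd+e)\ge\frac{d}{d+1}\cdot3D\ge d .
\]
Using it with $\delta/2$, we find that $\Tan(C)$ is $(1-\delta)3nD$-spread for large $d$.
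\end{proof}

\paragraph*{Blocks of fixed degree.}
The blocks above lose at least a factor $d/(d+1)$, which matters when $d$ is fixed. We avoid this loss by replacing roots of unity with the characters of a larger group. For a subset $W$ of an abelian group, let $jW$ be the set of sums of $j$ elements of $W$, with repetition allowed.

\begin{lemma}\label{lem:additive}
For every $d\ge3$ and $\delta>0$ there are arbitrarily large finite abelian groups $\Gamma$ with a subset $W$ such that $0\notin jW$ for $1\le j\le d$, and $|(d-1)W|\ge(1-\delta)|\Gamma|$.
\end{lemma}
\begin{proof}
Let $\Gamma=(\Z/(2d+1))^t$ with $t$ large. Let $W$ consist of the vectors with fewer than $t/d$ coordinates outside $\{1,2\}$. Any $j\le d$ elements of $W$ have a common position in which all of them lie in $\{1,2\}$. Their sum is nonzero in this position. So $0\notin jW$.

Call a residue \emph{easy} if it lies in $\{d-1,\dots,2d-2\}$, that is, if it is a sum of $d-1$ elements of $\{1,2\}$. The fraction of easy residues is $d/(2d+1)\ge3/7>0.4$. By the law of large numbers, for large $t$ at least $(1-\delta)|\Gamma|$ vectors $\gamma$ have at most $0.6t$ coordinates that are not easy.

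We write such a $\gamma$ as a sum of $d-1$ vectors. In the easy positions, all summands take values in $\{1,2\}$. The other positions are divided evenly among the summands. In each of them the assigned summand takes the required value, and the others take the value $1$. Each summand then has at most $\lceil0.6t/(d-1)\rceil$ coordinates outside $\{1,2\}$. Since $d\ge3$, this is less than $t/d$ for large $t$. So $\gamma\in(d-1)W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks} for fixed $d$ and large $n$]
Take $\Gamma$ and $W$ from Lemma~\ref{lem:additive}, with $\delta/3$ in place of $\delta$ and with $|\Gamma|\ge d/\delta$. They do not depend on $n$. Below, $\chi$ ranges over the characters of $\Gamma$.

Each of our two spaces will contain a multiple of every $v\in V$ by a unit, so $h(j)\ge n$ for $j\ge1$. We want it to be $\rho$-spread for some $\rho=O(n)$. For $1\le j<d$ we have $N_j/N\le d/(n+d)$, so $h(j)\ge\rho N_j/N$ once $n$ is large. Thus we only need to check that $h(d)\ge\rho$. We do this by finding enough linearly independent components of degree $d$.

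(a) Choose a distinct variable $x_w$ for each $w\in W$. Put $\ell_\chi=\sum_w\chi(w)x_w$ and $T=\prod_\chi(1+\ell_\chi)$, so that $m=|\Gamma|$. For $\gamma\in\Gamma$, orthogonality of characters gives
\[
p_{\gamma,j}:=\frac1{|\Gamma|}\sum_\chi\overline{\chi(\gamma)}\,\ell_\chi^j=\sum_{\substack{w_1,\dots,w_j\in W\\ w_1+\dots+w_j=\gamma}}x_{w_1}\cdots x_{w_j}.
\]
Since $p_{0,j}=0$ for $1\le j\le d$, we have $\log T\equiv0$, and so $T\equiv1$.

The component of degree $d$ of $v/(1+\ell_\chi)$ is $\pm v\ell_\chi^{d-1}$. So the components of degree $d$ of elements of $U(T)$ include $y\,p_{\gamma,d-1}$, for every unused variable $y$ and every $\gamma\in(d-1)W$. These polynomials are nonzero and have disjoint sets of monomials. Hence, for large $n$,
\[
h_{U(T)}(d)\ge(n-|W|)(1-\delta/3)m\ge(1-\delta)nm.
\]

(b) Choose a distinct variable $x_{i,w}$ for each $1\le i\le D$ and $w\in W$. This is possible for large $n$, as $D\le\lambda d$. Put $\ell_{i,\chi}=\sum_w\chi(w)x_{i,w}$ and
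\[
C=\sum_\chi\prod_{i=1}^D(1+\ell_{i,\chi})-|\Gamma|.
\]
This is an $(r,D)$-circuit with $r=|\Gamma|+1$, whose last product is a constant. In particular $1\in\Tan(C)$. For $S\subseteq\{1,\dots,D\}$ and $\gamma\in\Gamma$, let
\[
p_{\gamma,S}:=\frac1{|\Gamma|}\sum_\chi\overline{\chi(\gamma)}\prod_{i\in S}\ell_{i,\chi}
=\sum_{\substack{(w_i)\in W^S\\ \sum_iw_i=\gamma}}\ \prod_{i\in S}x_{i,w_i}.
\]
Since $p_{0,S}=0$ for $1\le|S|\le d$, we have $C\equiv0$.

The tangent space contains $y\prod_{i'\ne i}(1+\ell_{i',\chi})$ for all $y$, $i$ and $\chi$. So its components of degree $d$ include
\[
y\sum_{|S|=d-1,\ i\notin S}p_{\gamma,S}\qquad\big(y\text{ an unused variable},\ \gamma\in(d-1)W,\ 1\le i\le D\big).
\]
These are linearly independent. Indeed, the polynomials $y\,p_{\gamma,S}$ are nonzero and have disjoint sets of monomials. So a linear relation yields, for each $y$ and $\gamma$, scalars $\beta_i$ with $\sum_{i\notin S}\beta_i=0$ for all $S$ of size $d-1$. Since $1\le d-1<D$, all $\beta_i$ are equal, and hence zero. As $|\Gamma|\ge(1-\delta/3)r$, we get for large $n$
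\[
h_{\Tan(C)}(d)\ge(n-D|W|)\,D\,(1-\delta/3)|\Gamma|\ge(1-\delta)nrD. \qedhere
\]
\end{proof}

\paragraph*{Approximating general polynomials.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<\delta<1$ with $\big(\frac{1+\delta}{1-\delta}\big)^2\le1+\eta$. Take $\mu$ from Lemma~\ref{lem:blocks}(a), put $\lambda=(\mu+1)/\delta$, and take $r_0$ from Lemma~\ref{lem:blocks}(b). These constants depend only on $\eta$. Let $n+d$ be so large that both parts of that lemma apply and
\begin{equation}\label{eq:small}
2(r_0\lambda nd)^2\le\delta N.
\end{equation}
This is possible by \eqref{eq:est}. By Lemma~\ref{lem:lift}, it suffices to find a $(k,D)$-circuit $C_0\equiv0$ with $\Tan(C_0)=J$.

\emph{Case 1: $D\ge\lambda d$.} Take the product $T=\prod_{i=1}^m(1+\ell_i)$ from Lemma~\ref{lem:blocks}(a). By Lemma~\ref{lem:span} with $E=0$, and by \eqref{eq:small}, the space $\m$ is a sum of $t$ translates $g_0U(T)$, where
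\[
t\le\frac N{(1-\delta)nm}+nm\le\frac{1+\delta}{1-\delta}\cdot\frac N{nm}.
\]
Consider one of the group elements $g=(A,b)$ used here. Since $T\equiv1$,
\[
g_mT=\prod_{i=1}^m\big(1+b+\ell_i(A\vx)\big)\equiv(1+b)^m .
\]
The truncation of the univariate series $(1+z)^{-m}$ to degree $d$ factors over $\C$ as $\prod_{s=1}^d(1+\beta_sz)$. Hence
\[
T_g:=g_mT\cdot\prod_{s=1}^d(1+\beta_sb)\equiv1 .
\]
The product $T_g$ has $m+d\le(1+\delta)m$ factors. Moreover $U(T_g)\supseteq g_0U(T)$, because
\[
g_0\Big(\frac v{1+\ell_i}\Big)=\frac{v(A\vx)}{1+b+\ell_i(A\vx)} .
\]
Since $D/(m+d)\ge1/\delta$, the number of blocks $T_g$ that fit into $k$ products of $D$ factors is
\[
k\Big\lfloor\frac D{m+d}\Big\rfloor\ge\frac{1-\delta}{1+\delta}\cdot\frac{kD}m\ge\frac{1-\delta}{1+\delta}\,(1+\eta)\frac N{nm}\ge t .
\]
Distribute the $t$ blocks among $k$ products and pad with factors $1$. We obtain products $T_1,\dots,T_k\equiv1$ with $\sum_iU(T_i)=\m$. Then $C_0=T_1+\dots+T_{k-1}-(k-1)T_k$ satisfies $C_0\equiv0$. As $k\ge2$, all its top coefficients are nonzero, so $\Tan(C_0)=\C\oplus\m=J$.

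\emph{Case 2: $d\le D<\lambda d$.} Take the $(r,D)$-circuit $C$ from Lemma~\ref{lem:blocks}(b). By Lemma~\ref{lem:span} with $E=D$, and by \eqref{eq:small}, the space $J$ is a sum of $t$ translates $g_D\Tan(C)$, where
\[
t\le\frac N{(1-\delta)nrD}+r(nD+1)\le\frac{1+\delta}{1-\delta}\cdot\frac N{nrD}.
\]
Let $C_0$ be the sum of the corresponding circuits $g_DC$. Each of them is $\equiv0$, and $\Tan(C_0)=J$ by \eqref{eq:equiv}. The top fan-in of $C_0$ is $rt\le(1+\eta)N/(nD)\le k$, and we pad with zero products.
\end{proof}

\paragraph*{The lower bound for forms.}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We work over $K=\C((\eps))$. We write $O(\eps)$ for a polynomial or power series in $\vx$ with coefficients in $\eps\C[[\eps]]$. The hypothesis is $T_1-T_2=P+O(\eps)$.

\emph{Step 1: on no hyperplane through the origin is $P$ zero or a product of linear forms.} The forms that have such a hyperplane are a constructible set defined over $\Q$. To specify one, we choose the hyperplane, the product on it, and the remaining coefficients. So the dimension of this set is at most
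\[
(n-1)+\big(d(n-2)+1\big)+H-\binom{n+d-2}{d}.
\]
This is less than $H$ exactly when $\binom{n+d-2}{d}-n-d(n-2)>0$. The left side equals $3$ at $(n,d)=(4,4)$ and $6$ at $(5,3)$. It increases with $d$ for $n\ge4$, and with $n$ for $d=3$ and $n\ge5$. So the set lies in a hypersurface defined over $\Q$, which does not contain $P$. In particular, $P$ is not itself a product of linear forms.

\emph{Step 2: all factors tend to constants.} Call an affine form over $K$ \emph{normalized} if its coefficients lie in $\C[[\eps]]$ and its reduction modulo $\eps$ is nonzero. A nonzero product of affine forms is a scalar times a product of normalized forms, and the latter product has nonzero reduction. So if a product of affine forms has coefficients in $\C[[\eps]]$, its reduction is zero or a product of affine forms. By Step 1, this shows that $T_1,T_2\ne0$.

Suppose a normalized factor $L$ of $T_1$ has a nonconstant reduction $\bar L$. Solve $L=0$ for a variable whose coefficient is a unit, and substitute. This kills $T_1$ and gives
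\[
-T_2|_{L=0}=P|_{\bar L=0}+O(\eps).
\]
So $P|_{\bar L=0}$ is zero or a product of affine forms. If $\bar L(0)=0$, this restriction is homogeneous, and so are its factors, contradicting Step 1. If $\bar L(0)\ne0$, the restriction is a dehomogenization of $P$. Then $P$ is a product of linear forms, again a contradiction. The same argument applies to $T_2$. Therefore $T_1=a\Pi_1$ and $T_2=a'\Pi_2$, where $a,a'\in K$ are nonzero and $\Pi_1,\Pi_2$ are products of $m$ factors $1+\ell_i$ in total, with homogeneous linear forms $\ell_i=O(\eps)$.

\emph{Step 3: passing to exponentials.} Constant terms give $a-a'=O(\eps)$, so $a(\Pi_1-\Pi_2)=P+O(\eps)$. Put $z=\Pi_1/\Pi_2-1$. Then $z=O(\eps)$, the series $z$ has no constant term, and $az=P+O(\eps)$. Let $\sigma_i=1$ for the factors of $\Pi_1$ and $\sigma_i=-1$ for those of $\Pi_2$. We obtain
\[
a\sum_{i=1}^m\sigma_i\log(1+\ell_i)=a\log(1+z)=az\Big(1-\frac z2+\cdots\Big)=P+O(\eps).
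\]
Comparing homogeneous components, $a\sum_i\sigma_i\ell_i^j$ equals $(-1)^{d-1}dP+O(\eps)$ for $j=d$, and is $O(\eps)$ for every other $j\ge1$. Hence
\[
F:=(-1)^{d-1}(d-1)!\;a\sum_{i=1}^m\sigma_i\big(e^{\ell_i}-1\big)=P+O(\eps).
\]

\emph{Step 4: differentiating the coefficients.} Let $\mathcal M\subset K[[\vx]]$ be the $K$-span of $1$, the $e^{\ell_i}$ and the $x_je^{\ell_i}$. It has dimension at most $(n+1)m+1$, and it is closed under every $\partial/\partial x_j$.

Write $P=\sum_{|\alpha|=d}c_\alpha\vx^\alpha$. The $c_\alpha$ are algebraically independent, and in characteristic zero derivations extend along field extensions. So for each $\alpha$ there is a derivation $\mathsf d_\alpha$ of the field $\C$ that sends $c_\alpha$ to $1$ and the other coefficients of $P$ to $0$. Applied to the coefficients of series in $\eps$ and $\vx$, it defines a derivation of $K[[\vx]]$ that preserves $O(\eps)$. We have $\mathsf d_\alpha(e^{\ell_i})=\mathsf d_\alpha(\ell_i)e^{\ell_i}$, where $\mathsf d_\alpha(\ell_i)$ is a linear form. Therefore
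\[
\mathsf d_\alpha F\in\mathcal M\qquad\text{and}\qquad\mathsf d_\alpha F=\vx^\alpha+O(\eps).
\]
Taking partial derivatives, we find that $\mathcal M$ contains an element $\vx^\beta+O(\eps)$ for \emph{every} $\beta$ with $|\beta|\le d$. These $N$ elements are linearly independent over $K$, because their reductions are linearly independent over $\C$. Hence $(n+1)m+1\ge N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Both lower bounds follow from Theorem~\ref{thm:lower}. The upper bound on $D^*$ is Theorem~\ref{thm:main} with $k=2$, since $N/(nd)\to\infty$ by \eqref{eq:est}.

For $m^*$, fix $\eta>0$ and let $D=\lceil(1+\eta)N/n\rceil$. For large $n+d$ we have $D\ge\lambda d$. The packing in Case 1, carried out with $k=1$, gives a single product $T\equiv1$ with $D$ factors and $U(T)=\m$. So the map $(\ell_1,\dots,\ell_D)\mapsto\prod_i(1+\ell_i)-1\in\m$ has a zero at which its differential is surjective. Its image therefore contains a neighbourhood of $0$. For a form $P$ of degree $d$ and a small $\tau\ne0$, we get $\prod_i(1+\ell_i)\equiv1+\tau P$ for suitable $\ell_i\in V$. Then $\tau^{-1}\eps^{-d}\big(\prod_i(1+\eps\ell_i)-1\big)$ approximates $P$.
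\end{proof}

\section{Open problems}

\begin{itemize}
\item For fixed $n\ge4$ and $d\to\infty$, the bounds in Corollary~\ref{cor} differ by a factor $1+1/n$. We expect the upper bounds to be the truth, but we have not proved this.
\item What is the tradeoff for \emph{forms} when $k\ge3$ and $d$ is much larger than $n$? Our bounds leave a gap of $1+d/n$ here. Theorem~\ref{thm:lower} does not extend to all $k$, since at $D=d$ the bound of~\cite{BC23} shows that $kD=O(H/n)$ suffices for $n\ge4$. Does it extend to constant $k$?
\item What is the exact threshold in Theorem~\ref{thm:main}, and does the theorem hold for $n=2$? Our proof also uses general translates and the implicit function theorem. Can circuits with these parameters be constructed explicitly?
\end{itemize}

\end{document}
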